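\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\newcommand{\QHD}{$\mathbb{Q}$HD}
\newcommand{\eps}{\varepsilon}

\title{Symplectic degenerations of the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Milnor fibers of a degeneration of the complex projective plane with rational singularities are disjoint symplectically convex domains, bounded by links that are rational homology spheres. We study all collections of such domains, with no degeneration given. When the links are Seifert fibered, we prove that they are exactly those of algebraic geometry: they come from Markov triples or from the six surfaces of Canedo and Urz\'ua. In every other case there is a single link, and it belongs to one explicit series. We realize two new members of this series, neither of which is algebraic.
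\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{s0}

The study of the normal surfaces that are limits of $\P^2=\P^2_{\C}$ goes back to B\u adescu \cite{Bad86}. When the limit has only quotient singularities, Manetti \cite{Man91} showed that these are at most three Wahl singularities. Hacking and Prokhorov \cite{HP10} identified such limits with the partial $\Q$-Gorenstein smoothings of the planes $\P(a^2,b^2,c^2)$ for which
$$a^2+b^2+c^2=3abc.$$
We call them \emph{Markov surfaces}. Canedo and Urz\'ua \cite[Thm.~1.1]{CU} found that allowing arbitrary rational singularities adds exactly six surfaces, $W_j$, $W_f$, $W_c$, $W_{c5}$, $W_b$ and $W_{b13}$. They assumed Wahl's conjecture that a singularity with a rational homology disk (\QHD) smoothing is weighted homogeneous. It has since been proved by Beke, Park, Shin and Stipsicz \cite{BPSS}; see also \cite{PSh}.

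A degeneration leaves its Milnor fibers inside the symplectic manifold $\P^2$, and one can ask how much of the classification this alone forces. Evans and Smith \cite{ES18} answered the question for the Milnor fibers of Wahl singularities: disjoint symplectic embeddings exist only when a Markov surface provides them. For other singularities the answer has to be different. Beke, Plamenevskaya and Starkston \cite{BPS} discovered links with Stein \QHD{} fillings but no \QHD{} smoothings, and one of these fillings embeds in $\P^2$ by \cite[Thm.~5.1]{CU}. In this paper we treat all links that are rational homology spheres.

\begin{definition}
A \emph{symplectic degeneration} of $\P^2$ is a collection of disjoint compact connected domains $B_1,\ldots,B_l\subset(\P^2,\omega_{FS})$, $l\geq1$, such that each $L_i=\partial B_i$ is a rational homology sphere, is convex, and is contactomorphic to the link of a singular point of a normal complex surface. Its \emph{graph} is the union of the dual graphs of the minimal resolutions of these points.
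\end{definition}

Here convex means that a Liouville vector field defined near $L_i$ points outwards. So the case $l=1$ asks which of these links are hypersurfaces of contact type in $\P^2$.

The \emph{weight} of a vertex is minus its self-intersection. We write chains as lists of weights, and $2^j$ stands for $j$ consecutive $2$s. Define the blocks
$$\beta(1)=\underline{3},\qquad \beta(k)=3,2^{k-2},\underline{2},2^{k-2},3\quad (k\geq2).$$
For $\eps\in\{1,2\}$ and positive integers $k_1,\ldots,k_r$, $r\geq1$, take the chain
$$[\,2,\ \underline{2},\ 2^{3\eps-2},\ \beta(k_1),\ 2^6,\ \beta(k_2),\ 2^6,\ \ldots,\ 2^6,\ \beta(k_r)\,]$$
and subtract $1$ from its last weight. Attach $[3\eps]$ to the first underlined vertex. To the underlined vertex of each block $\beta(k)$ attach $[8]$ if $k=1$, and the chain $[k,9]$ by its first vertex if $k\geq2$. We call the resulting tree $T_\eps(k_1,\ldots,k_r)$; see Figure \ref{mainfig}.

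\begin{theorem}\label{main}
The singularities of a symplectic degeneration of $\P^2$ are rational, and its graph is one of the following:
\begin{itemize}
\item[(1)] the graph of the singularities of a singular Markov surface;
\item[(2)] the graph of the singularities of $W_j$, $W_f$, $W_c$, $W_{c5}$, $W_b$ or $W_{b13}$;
\item[(3)] a tree $T_\eps(k_1,\ldots,k_r)$ with $(k_1,\ldots,k_r)\neq(1)$.
\end{itemize}
All the graphs in {\rm(1)} and {\rm(2)} occur.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.68,font=\scriptsize]
\draw (0,0)--(5,0); \draw (1,0)--(1,-1); \draw (4,0)--(4,-2);
\foreach \x/\w in {0/2,1/2,2/2,3/3,4/2,5/2}
  {\fill (\x,0) circle (2.5pt) node[above=2pt]{$\w$};}
\foreach \x/\y/\w in {1/-1/3,4/-1/2,4/-2/9}
  {\fill (\x,\y) circle (2.5pt) node[right=2pt]{$\w$};}
\begin{scope}[xshift=7.5cm]
\draw (0,0)--(13,0); \draw (1,0)--(1,-1); \draw (6,0)--(6,-1); \draw (13,0)--(13,-1);
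\foreach \x/\w in {0/2,1/2,2/2,3/2,4/2,5/2,6/3,7/2,8/2,9/2,10/2,11/2,12/2,13/2}
  {\fill (\x,0) circle (2.5pt) node[above=2pt]{$\w$};}
\foreach \x/\w in {1/6,6/8,13/8}
  {\fill (\x,-1) circle (2.5pt) node[right=2pt]{$\w$};}
\end{scope}
\end{tikzpicture}
\caption{The trees $T_1(2)$ and $T_2(1,1)$, with their weights.}
\label{mainfig}
\end{figure}

Thus a symplectic degeneration has at most three links, and at most one of them is not a lens space. The trees $T_1(1)$ and $T_2(1)$ are the graphs of $W_f$ and $W_j$, and $T_1(1,1)$ is the example of \cite[Thm.~5.1]{CU}. The first homology of the link of $T_\eps(k_1,\ldots,k_r)$ is cyclic of order $\eps^2\prod(9k_i-1)^2$. The trees in (3) have at least two nodes (vertices of valency $\geq3$), so their links are not Seifert fibered. This gives a complete answer for Seifert links, and in particular for weighted homogeneous singularities.

\begin{corollary}\label{seifert}
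A collection of Seifert fibered links occurs in a symplectic degeneration of $\P^2$ if and only if it is the collection of links of a normal degeneration of $\P^2$ with only rational singularities.
\end{corollary}

Case (3) contains more than the one example known before.

\begin{theorem}\label{examples}
The links of $T_1(2)$ and $T_2(1,1)$ have Stein \QHD{} fillings, and both trees are graphs of symplectic degenerations of $\P^2$.
\end{theorem}

These links have homology of orders $17^2$ and $128^2$. By \cite{BPSS}, neither comes from an algebraic degeneration. We do not determine which of the remaining trees in (3) occur. By Lemma \ref{embed} this is a local question: such a tree occurs if and only if its link has a symplectic \QHD{} filling.

To prove Theorem \ref{main}, we replace the $B_i$ by singular points and follow the pseudoholomorphic lines and cubics of $\P^2$ to the limit. They produce a ruling, and with it an algebraic surface having the same graph. This is a symplectic version of \cite[Thm.~11]{Man91}, and the use of anticanonical curves is Manetti's idea. Rulings adapted to symplectic configurations also appear in \cite{LN} and \cite{ABEHS}. When the graph is not algebraic, we refine the lattice analysis of Stipsicz, Szab\'o and Wahl \cite{SSW} and place the graph in a blown-up elliptic fiber, as is done for weighted homogeneous singularities in \cite{CU26}. The rational fiber and the elliptic fiber contract the same tree from opposite ends, and this determines it.

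\section{Preliminaries} \label{s1}

Links carry their canonical contact structures, which depend only on the graph \cite{CNP}, and fillings are strong symplectic fillings. We write $w(u)$ for the weight of a vertex $u$. A Wahl chain satisfies $\sum(w(u)-3)=1$. In an almost complex $4$-manifold, an effective divisor $Z$ is a sum of compact $J$-holomorphic curves with positive multiplicities, and $p_a(Z)=1+\frac12(Z^2+K\cdot Z)$.

\begin{remark}\label{facts}
We will use the following known results. In (R1) and (R2), $J$ is any compatible almost complex structure on a closed symplectic $4$-manifold.
\begin{itemize}
\item[(R1)] Suppose that $b_1=0$ and $b_2^+=1$. If an integral class $A$ satisfies $A^2-K\cdot A\geq0$, then $A$ or $K-A$ is zero or effective. In $\P^2$ there is an effective divisor of degree $d$ through any $d(d+3)/2$ points. These follow from Taubes' theorem \cite{Tau} and the wall crossing formula \cite{LL}.

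\item[(R2)] Let $F$ be an embedded $J$-holomorphic sphere with $F^2=m\geq0$. Then a stable curve of genus $0$ and class $F$ passes through any $m+1$ points. If $m=0$, the deformations of $F$ foliate a neighborhood of it; if moreover all these stable curves are embedded spheres, the manifold is an $S^2$-bundle \cite{McD,Wen}.

\item[(R3)] Let $T$ be the graph of a rational singularity whose link has a \QHD{} filling $B$, and let $n$ be the number of vertices. Glue $-B$ to the resolution, and let $\Lambda$ be the intersection lattice of the result. Then $\Lambda$ has a basis $e_1,\ldots,e_n$ with $e_i\cdot e_j=-\delta_{ij}$ such that $K=\sum e_i$ satisfies $u^2+K\cdot u=-2$ for every vertex $u$ \cite[Sect.~2]{SSW}. By the list in \cite[Thm.~1.8]{SSW}, either $T$ is a Wahl chain, or it is a star with three legs, or it has a node and $\sum(w(u)-3)\leq0$.

\item[(R4)] In (R3), for every $y\in\Lambda$ there is an integral combination $Z$ of the vertices with $(y+Z)^2+K\cdot(y+Z)=0$. Indeed, the spin$^c$ structure induced by $K+2y$ on the link extends over $B$, so its correction term is $0$ \cite{OS}. For a rational graph this term is the maximum of $\frac14((K+2y+2Z)^2+n)$ over all $Z$ \cite{Nem}. This is the cubiquity condition of Greene and Owens \cite{GO}.

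\item[(R5)] In (R3), if $T$ is a Wahl chain or a star with three legs, then the singularity is taut \cite{Lau,SSW} and has a \QHD{} smoothing \cite{BS}, which is $\Q$-Gorenstein \cite{Wahl13}.
\end{itemize}
\end{remark}

Fix a symplectic degeneration, and scale $\omega=\omega_{FS}$ so that lines have area $1$.

\begin{lemma}\label{qhd}
Each $B_i$ is a \QHD.
\end{lemma}

\begin{proof}
Let $N_i$ be the closure of $\P^2\setminus B_i$, and let $\lambda$ be the Liouville form near $L_i$. By Mayer--Vietoris, $b_1(B_i)=b_3(B_i)=0$, and $H^2(\P^2,\R)$ is the orthogonal sum of $H^2(B_i,\R)$ and $H^2(N_i,\R)$. The second component of $[\omega]$ has square $\int_{N_i}\omega^2+\int_{\partial B_i}\lambda\wedge d\lambda>0$. Hence $b_2(B_i)=0$.
\end{proof}

Since $H^1(L_i,\R)=0$, the form $\lambda$ extends to a primitive of $\omega$ on $B_i$. The backward Liouville flow identifies the complement of a compact set $\Sigma_i\subset B_i$ of measure zero with the negative half of the symplectization of $L_i$. A punctured neighborhood of the singularity $(p_i\in V_i)\subset(0\in\C^N)$, with the standard form, has the same description by the gradient flow of $|z|^2$. So if we collapse each $\Sigma_i\subset\P^2$ to a point, a neighborhood of this point is symplectomorphic to a neighborhood of $p_i$ in $V_i$.

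Choose a compatible $J$ on $\P^2\setminus\bigcup\Sigma_i$ which is the complex structure of $V_i$ near $p_i$, and take the minimal resolutions of the $p_i$. We obtain a closed almost complex manifold $(X,J)$, with reduced exceptional divisor $C$ and $X\setminus C=\P^2\setminus\bigcup\Sigma_i$. The form $\omega$ extends to a closed semipositive form on $X$, whose class we denote by $h$. Adding a small closed $(1,1)$-form, supported near $C$ and positive along $C$, gives a symplectic form $\omega_X$ compatible with $J$.

We have $h^2=1$, and $h$ is nonnegative on curves. By Lemma \ref{qhd}, $b_1(X)=0$ and $H^2(X,\R)$ is the orthogonal sum of $\R h$ and the span of the components of $C$. The classes $-K_X$ and $3h$ agree on $X\setminus C$, and $K_X$ is nonnegative on the components of $C$. Therefore
\begin{equation}\label{canonical}
-K_X=3h+\Delta
\end{equation}
for an effective $\Q$-divisor $\Delta$ supported on $C$.

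\begin{lemma}\label{limits}
Through any $d(d+3)/2$ points of $X\setminus C$ there is an effective divisor $Z$ with $h\cdot Z\leq d$ and no component in $C$.
\end{lemma}

\begin{proof}
Take compatible structures $J_\nu$ on $\P^2$ which agree with $J$ outside shrinking neighborhoods of $\bigcup\Sigma_i$. By (R1) there are $J_\nu$-holomorphic divisors of area $d$ through the points. By compactness for curves of bounded area \cite[Prop.~3.3]{Tau98}, a subsequence converges on compact subsets of $X\setminus C$ to a $J$-holomorphic curve through the points, of area at most $d$. Near $p_i$ this is an analytic curve in $V_i\setminus\{p_i\}$, so it extends over $p_i$ by Remmert--Stein. Let $Z$ be its proper transform.
\end{proof}

\begin{lemma}\label{genus}
If $Z\neq0$ is effective and $h\cdot Z<3$, then $p_a(Z)\leq0$. In particular, the singularities are rational, and an irreducible curve $A$ with $h\cdot A<3$ is an embedded sphere.
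\end{lemma}

\begin{proof}
If $p_a(Z)\geq1$, then by (R1) either $K_X+Z$ or $-Z$ is zero or effective. But $h\cdot(K_X+Z)<0$ and $[\omega_X]\cdot(-Z)<0$. The rest follows from Artin's criterion \cite{Art} and the adjunction inequality.
\end{proof}

\begin{lemma}\label{ruling}
There is an embedded $J$-holomorphic sphere $F$ with $F^2=0$, $h\cdot F\leq1$ and $F\cdot C=1$.
\end{lemma}

\begin{proof}
There are only countably many irreducible curves of negative square. Call a point general if it lies on none of them. By Lemmas \ref{limits} and \ref{genus} applied to a general point, there are embedded holomorphic spheres $F$ with $F^2\geq0$ and $h\cdot F\leq1$. By Gromov compactness we can choose one of least $\omega_X$-area.

Suppose that $m=F^2>0$. Take $m$ general points near $C$, where $J$ is integrable. In a stable curve of class $F$ through them, a component through the first point has nonnegative square and $h$-degree at most $1$. By minimality it is the whole curve, which is then an embedded sphere. By (R2), the blow-up of $X$ at these points is an $S^2$-bundle. This is impossible, since it has $b_2\geq3$. Hence $F^2=0$.

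Now take three disjoint deformations of $F$, and three points outside $C$ on each. Let $Z$ be given by Lemma \ref{limits} for these nine points, and put $z=h\cdot Z\leq3$. As $Z$ is nonnegative on the components of $C$, we have $zh=Z+\Delta'$ with $\Delta'\geq0$ supported on $C$. So $-K_X=Z+\Delta+\Delta'+(3-z)h$, and $Z\cdot F\leq-K_X\cdot F=2$. Therefore $Z$ contains the three spheres, and
$$-K_X=3F+G+(3-z)h$$
for an effective $\Q$-divisor $G$ with $G\cdot F\leq2$. Let $A$ be a component of $C$ with $A\cdot F>0$, and let $g$ be its coefficient in $G$. Then $2+A^2=-K_X\cdot A\geq3+gA^2$, so $g>1$. It follows that $F\cdot C\leq1$. Equality holds because $F$ is not a multiple of $h$.
\end{proof}

\begin{proposition}\label{algebraic}
There is a normal projective surface $W$ with $\rho(W)=1$, $-K_W$ ample and $K_W^2=9$, whose singularities have the graph of $C$. Its minimal resolution is ruled over $\P^1$, and the exceptional curves are a section $\sigma$ and all components but one of each reducible fiber.
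\end{proposition}

\begin{proof}
Let $\sigma$ be the component of $C$ meeting $F$. By (R2), every other component lies in a connected effective divisor $F_i$ of class $F$. The components of $F_i$ are orthogonal to $F$. So they have negative square by Zariski's lemma, and distinct $F_i$ are disjoint.

By Lemma \ref{genus}, $p_a(Z)\leq0$ whenever $0<Z\leq F_i$. Hence $F_i$ is a tree of spheres meeting transversally. As $K_X\cdot F=-2$, one of them has square $-1$. Contracting it numerically preserves the condition on $p_a$, because pulling back preserves $p_a$. In particular the new graph is again a tree. By induction, the graph of $F_i$ is obtained from one vertex of weight $0$ by blow-ups.

In each $F_i$ choose a component $\Gamma_i\not\subset C$. The remaining components of all the $F_i$ have a negative definite intersection matrix and are orthogonal to $F$, so there are at most $b_2(X)-2$ of them. This is the number of components of $C-\sigma$. Thus $\Gamma_i$ is the only component of $F_i$ outside $C$.

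Each $F_i$ can be contracted to its component meeting $\sigma$, which has multiplicity $1$. Perform the inverse blow-ups on the Hirzebruch surface $\F_d$, $d=w(\sigma)$, and contract the copy of $C$. The result $W$ is projective \cite{Art}. On both manifolds, $\sigma$, $F$ and the components of the $F_i$ span the second cohomology, with the same intersection numbers and canonical degrees. So the claims on $W$ follow from \eqref{canonical}.
\end{proof}

From now on $\phi\colon X\to W$ is this algebraic minimal resolution, and $3h=-\phi^*K_W$. Let $T$ be the graph of the connected component of $C$ containing $\sigma$.

\begin{definition}
A \emph{blow-up sequence} starts with a weighted tree with a marked vertex. Each step blows up either a general point of the marked curve (a \emph{vertex blow-up}) or its intersection with a neighbor (an \emph{edge blow-up}), and marks the new vertex. A \emph{segment} from $u$ to $u'$ is a sequence that starts with a vertex blow-up of $u$, creates no node other than $u$, and ends with $u'$ marked.
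\end{definition}

\begin{remark}\label{segments}
The new vertices of a segment form a chain $[S,u',Q]$, read from $u$, where the chains $S$ and $Q$ may be empty. Put $p=\det Q$ and $q=\det S$. The segment is toric: $u'$ is the ray $(p,q)$ in the cone spanned by $u=(1,0)$ and a transversal curve $(0,1)$. So $(p,q)$ determines the segment, the chain $S$ determines $q$ and $p \bmod q$, and the weight of $u$ increases by $\lceil p/q\rceil$.
\end{remark}

\begin{remark}\label{fibers}
A reducible fiber of $X$ has a unique $(-1)$-curve $\Gamma$. Hence it is obtained by a blow-up sequence that starts at the component meeting $\sigma$, passes through $[2,1,2]$, and ends at $\Gamma$. This has the following consequences.
\begin{itemize}
\item[(F1)] Exactly two components have multiplicity $1$. They are leaves of the fiber, different from $\Gamma$. If the fiber has a node, they are the ends of two dual chains attached to the first node.
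\item[(F2)] The nodes of the fiber have valency $3$ and lie on the path from $\sigma$ to $\Gamma$. At a node, the branch containing $\Gamma$ contracts to a smooth point, and the node becomes a $(-1)$-curve.
\item[(F3)] What lies beyond $\Gamma$, as seen from $\sigma$, is empty or a chain met by $\Gamma$ at an end. By (R3) it is a Wahl chain. So all components of $C$ other than $T$ are Wahl chains.
\end{itemize}
\end{remark}

\section{Classification} \label{s2}

In Lemmas \ref{vector}--\ref{position} we assume that
\begin{equation}\label{sum}
\sum_{u\in T}(w(u)-3)\leq0,
\end{equation}
and we view the $n$ vertices of $T$ in the lattice $\Lambda$ of (R3). The graph lies in one of the classes $\mathcal A$, $\mathcal B$, $\mathcal C$ of \cite{SSW}. We need a description of this kind that is compatible with $\Lambda$.

\begin{lemma}\label{vector}
There are a vertex $v$ and a nonempty set $I$ of indices such that $v$ has coefficient $-1$ at each $e_i$ with $i\in I$, and $x=\sum_{i\in I}e_i$ is orthogonal to all the other vertices.
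\end{lemma}

\begin{proof}
For a nonempty set $U$ of vertices write $[U]=\sum_{u\in U}u=\sum c_ie_i$. By adjunction, $\sum c_i(c_i+1)$ is twice the number of connected components of $U$. Call $i$ a \emph{head} of $U$ if $c_i\notin\{0,-1\}$. Thus $U$ always has a head. If $U$ is connected it has exactly one, with $c_i=1$ or $-2$. Let $o$ be the head of $T$.

A vertex is \emph{ordinary} if its head has coefficient $1$. Distinct vertices have nonnegative product, so ordinary vertices have distinct heads. We identify them with their heads, and call the remaining indices \emph{free}. There are as many free indices as non-ordinary vertices. If a vertex $u$ has a negative coefficient at $e_i$, we write $u\to i$ and say that $u$ is a \emph{parent} of its \emph{child} $i$. A coefficient $-2$ counts as two parents.

The vertices span $\Lambda\otimes\Q$, so a free index $i\neq o$ has exactly one parent, and then $I=\{i\}$ works. So we assume that no index other than $o$ is free. Then every index has at most two parents, except that $o$ may be a vertex with three; in that case all vertices are ordinary. Nonnegativity of products gives:
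\begin{itemize}
\item[(a)] Two distinct parents of an index are joined by an arrow.
\item[(b)] If $o$ has three parents, there is a directed cycle among them. Otherwise we could order them so that the arrows between them are $u\to u'\to u''$ and $u\to u''$, and then $u\cdot u'\leq1-2$.
\end{itemize}

\textbf{Step 1.} \emph{Some ordinary vertex $j$ has at most one parent.} Suppose not. Let $s_i$ be the sum of the squares of the coefficients of $e_i$ in all the vertices, so that $\sum s_i=\sum w(u)$. We have $s_i\geq3$ for $i\neq o$. We also have $s_o\geq4$, unless $o$ is free with two distinct parents. In that case $s_o=2$, and the head $i$ of the non-ordinary vertex has $s_i=5$. Either way $\sum w(u)\geq3n+1$, against \eqref{sum}.

\textbf{Step 2.} Let $A$ be a set of at most one vertex. Let $U$ be a set of ordinary vertices, disjoint from $A$, such that
\begin{itemize}
\item[(i)] all parents of elements of $U$ lie in $U\cup A$;
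\item[(ii)] $U$ contains every ordinary vertex outside $A$ that has a parent in $U$ and all its parents in $U\cup A$.
\end{itemize}
Call the vertices outside $U\cup A$ \emph{outer}. For $u\in U$, let $I_u$ be the set of children of $u$ that have an outer parent, and put $x_u=\sum_{i\in I_u}e_i$. \emph{We claim that $I_u$ consists of outer vertices, and that $u$ and $x_u$ are orthogonal to every outer vertex.}

Let $b$ be an outer parent of an element of $I_u$. By (i) and (a) we have $u\to b$, and so $b\in I_u$ by (ii). The product $u\cdot b\geq0$ equals $1$ minus the number of common children, so $b$ has exactly one child in $I_u$ and $u\cdot b=0$. Every element of $I_u$ has such a parent. By counting, $I_u$ consists of outer vertices, each with exactly one child in $I_u$, and no other outer vertex has a child in $I_u$. So $x_u$ is orthogonal to the outer vertices. Finally, an outer vertex $b$ with $u\cdot b>0$ would be a child of $u$, hence in $I_u$, where we saw that $u\cdot b=0$. The claim follows.

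Now let $A$ be the set of parents of $j$, and let $U$ be the smallest set containing $j$ and satisfying (ii). It satisfies (i), and it can be ordered so that all arrows inside $U$ go forward. In $[U]$ the coefficient of $e_j$ is $1$, and all others are $\leq0$.

\textbf{Step 3.} \emph{Suppose that there is no arrow from $U$ to $A$.} If $A=\emptyset$, then $U=T$ by Step 2. If $A=\{a\}$, then every connected component of $U$ is adjacent to $a$, again by Step 2. On the other hand $a\cdot[U]\leq1-s$, where $s$ is the number of indices outside $U$ that are children both of $a$ and of an element of $U$. So in both cases $U$ is connected, and there is no such index. As $j$ is then the only head of $U$, no index outside $U$ has two parents in $U$.

Let $v$ be the last element of $U$. It has children because $w(v)\geq2$. They lie outside $U\cup A$, and $v$ is their only parent in $U\cup A$. Each has an outer parent, since otherwise it would be a free index with one parent, or would belong to $U$ by (ii). So $v$ and $I=I_v$ are as required.

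\textbf{Step 4.} \emph{Suppose that $A=\{a\}$ and $a$ has a parent in $U$.} Since $a$ is not outer, it lies in no $I_u$. So all its parents are in $U$, and $U\cup A$ contains the parents of its elements. Enlarge $U\cup A$ to a set satisfying (i) and (ii) with $\emptyset$ in place of $A$. By Step 2 this set is all of $T$. Hence every vertex is ordinary, and no index is free.

Assume that some $I_u$ is nonempty. Then $u$ and $I_u$ are as required, unless an element of $I_u$ has a third parent $c\in U\cup A$. That element is $o$. Its outer parent $b\in I_u$ has only two parents, which are $u$ and an outer vertex. So there is no arrow $c\to b$. There is no arrow $b\to c$ either, and this contradicts (a).

It remains to exclude that all $I_u$ are empty. In that case all children of elements of $U$ lie in $U\cup A$. The head of $U\cup A$ must then be an element of it with three parents, that is, $o$. As $U$ has no directed cycle, (b) gives $a\to o$, and so $o\in U$. Let $U'$ consist of $o$ and the vertices reachable from $o$ by arrows inside $U$. All children of $U'$ lie in $U'\cup A$, and the last element of $U'$ is a parent of $a$. Inside $U'\cup A$, the vertex $o$ has exactly one parent, and every other element has one or two. An index outside $U'\cup A$ has at most the parent $a$ in it. So $U'\cup A$ has no head, a contradiction.
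\end{proof}

Put $t=|I|$. Then $x^2=K\cdot x=-t$ and $v\cdot x=t$. By the \emph{stars of types} $II$, $III$, $IV$ we mean the minimal normal crossing resolutions of these Kodaira fibers. Each has a marked central vertex $n_0$ of weight $1$ and three leaves, of weights $(2,3,6)$, $(2,4,4)$ and $(3,3,3)$, respectively.

\begin{lemma}\label{elliptic}
The graph $T$ is obtained from one of these stars by a blow-up sequence ending at $v$, followed by a change of the weight of $v$ from $1$ to $1+t$.
\end{lemma}

\begin{proof}
Replace $v$ by $v+x$. This keeps the adjunction formula and the products with the other vertices, and lowers the weight by $t$. Let $T'$ be the new graph. Its $n$ vertices lie in $x^\perp$, so $T'$ is negative semidefinite and not definite. As it is connected, a combination of its vertices with positive coprime coefficients is zero in $\Lambda$, and so it has canonical degree $0$. Thus $T'$ is the graph of a degenerate fiber of genus $1$ \cite{Win}, and it is a blow-up of a fiber in Kodaira's list.

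The type is not $I_k$, because $T'$ is a tree of rational curves. The types $I_k^*$, $II^*$, $III^*$, $IV^*$ would give a $D_4$ configuration of vectors of square $-2$ in $K^\perp$. These vectors have the form $e_i-e_j$, so there is no such configuration. Hence $T'$ is a blow-up of one of the three stars. Only $v$ can have weight $1$ in $T'$, so the blow-ups form a sequence ending at $v$.
\end{proof}

Let $m(u)$ be the multiplicity of $u$ in this elliptic fiber. Define $\kappa(n_0)=1$, and $\kappa=0$ on the leaves of the star. A new vertex gets the value $\kappa(u)+\kappa(u')$ in an edge blow-up at $u\cap u'$, and $\kappa(u)-1$ in a vertex blow-up of $u$. Put
$$M=\sum_{u\in T}m(u)\,u,\qquad D=\sum_{u\in T}(1+\kappa(u))\,u.$$

\begin{lemma}\label{kappa}
We have $t=1,2,3$ for the types $II$, $III$, $IV$, respectively. The part of $\Delta$ supported on $T$ is $\Delta_T=D-\frac{\kappa(v)}{m(v)}M$, and $\kappa(v)\leq1$.
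\end{lemma}

\begin{proof}
Take a rational elliptic surface with a section and a fiber of the given type, which has $c=1,2$ or $3$ components. Blow it up to obtain $T'$, and then blow up $t$ general points of $v$. Let $Y\supset T$ be the result, and let $E$ be the sum of the last $t$ exceptional curves. The fiber is $\Phi=M+m(v)E$. Following the anticanonical fiber through the blow-ups, we get
$$-K_Y=D+\kappa(v)E=\Big(D-\frac{\kappa(v)}{m(v)}M\Big)+\frac{\kappa(v)}{m(v)}\Phi.$$
This gives the formula for $\Delta_T$, and $K_Y^2=\Delta_T^2$. In $\Lambda\otimes\Q$ we have $\Delta_T=-K$, so $K_Y^2=-n$. We made $n-c+t$ blow-ups, and hence $t=c$.

Let $Z$ be given by (R4) for $y=x$. The divisor $E$ has the same square, canonical degree and products with the vertices as $x$. So $\chi(\O_Y(-E-Z))=1$ by Riemann--Roch, and either $-E-Z$ or $K_Y+E+Z$ has a nonzero section. On the projective surface obtained by contracting $T$, these classes become $-E$ and $(1-\kappa(v))E$. Therefore $\kappa(v)\leq1$.
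\end{proof}

With these values of $t$, the sum in \eqref{sum} equals $1$ minus the number of vertex blow-ups. So there is at least one vertex blow-up. We now compare this description of $T$ with the ruling of $X$.

\begin{lemma}\label{position}
The star has type $II$, we have $\kappa(v)=1$, and $\kappa(u)\geq1$ for every vertex $u$ that is not a leaf. The vertex $n_0$ has valency $3$ and weight $2$, and $\sigma$ is a leaf. There is only one reducible fiber, and $C$ is connected. In this fiber $v$ has multiplicity $1$, and $\Gamma$ meets $C$ only in a leaf of weight $2$ adjacent to $n_0$.
\end{lemma}

\begin{proof}
All branches of $T$ at $n_0$ but one are leaves of the star, and there are at least two of these. If $\sigma=n_0$, such a leaf of weight $\ell$ lies in a fiber $[\ell,1,2^{\ell-1}]$, against (F3). If $\sigma$ is adjacent to $n_0$, then $n_0$ has multiplicity $1$ and is not a leaf of its fiber, against (F1). So $n_0$ is a node of a fiber. By (F2) it has valency $3$, and the branch containing the $(-1)$-curve $\Gamma$ starts with a leaf $u_0$ of the star.

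This branch is a chain $[\ell,1,Q]$ that contracts to a smooth point. Hence $Q$ is $[2^{\ell-2}]$ or $[2^{\ell-2},3,2^j]$. None of these is a Wahl chain. So $Q$ is empty, $\ell=2$ and $w(n_0)=2$.

Consider the class
$$P=3h-\frac{\kappa(v)}{m(v)}M=-K_X-D-(\Delta-\Delta_T).$$
The second expression gives $P\cdot\Gamma=0$. Then the first gives
\begin{equation}\label{degree}
3h\cdot\Gamma=\kappa(v)\,m(u_0)/m(v).
\end{equation}
Hence $\kappa(v)>0$, and $\kappa(v)=1$ by Lemma \ref{kappa}.

A first negative value of $\kappa$ could only come from a vertex blow-up at a value $0$. All later values would then be $\leq0$, including $\kappa(v)$. So $\kappa\geq0$, and there is no such blow-up. By induction, no two adjacent vertices have value $0$, and every vertex of value $0$ is a leaf.

By the first expression, $P\cdot v=t$, the class $P$ is orthogonal to the other components of $C$, and $P^2=9-t>0$. So $P\cdot F\neq0$ by the Hodge index theorem. Let $f\geq0$ be the multiplicity of $v$ in the fiber containing $\Gamma$. Computing $P\cdot F$ on this fiber and from the second expression, we get
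$$0<tf=1-\kappa(\sigma).$$
Thus $t=f=1$ and $\kappa(\sigma)=0$. In particular $\sigma$ is a leaf. By (F1) every reducible fiber contains a neighbor of $\sigma$ in $T$, so there is only one. As $Q$ is empty, $C$ is connected.
\end{proof}

Next we check that the trees of the introduction have both structures. Let $n_0,\ldots,n_r$ be their underlined vertices, and let $v$ be the vertex whose weight was lowered. Let $\sigma$ be the end of the chain $[8]$ or $[k_r,9]$ attached to $n_r$.

\begin{lemma}\label{models}
The tree $T_\eps(k_1,\ldots,k_r)$ is obtained as in Lemma \ref{elliptic} from the star of type $II$, with $t=1$, $\kappa(n_i)=k_i$ for $i\geq1$, and $\kappa(v)=1$. If we attach a $(-1)$-vertex $\Gamma$ to its first vertex, we obtain the graph of a fiber of a ruling together with a section $\sigma$.
\end{lemma}

\begin{proof}
The leaves of the star have weights $2$, $3\eps$ and $9-3\eps$. After $3\eps-1$ edge blow-ups next to the last one, the tree ends in $[1,8]$, where $\kappa$ takes the values $1,0$. For a block with $k=1$ we do nothing. For $k\geq2$ we make the edge blow-ups
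$$[1,8]\ \leadsto\ [2,1,9]\ \leadsto\ [3,2^{k-2},1,k,9].$$
The marked vertex now has $\kappa=k$, and $k-1$ vertex blow-ups lead to a marked vertex with $\kappa=1$. To pass to the next block, one vertex blow-up and seven edge blow-ups turn the marked vertex into $[3,2^6,1,8]$, which again ends with the values $1,0$. This proves the first claim.

For the second, contract $\Gamma$ and the first vertex. Let $w$ be the first weight of a block. The contractions
$$[3\eps,1,2^{3\eps-2},w]\to[w-2],\qquad [8,1,2^6,w]\to[w-2]$$
show that we enter each block with its first weight lowered by $2$. A block that is not the last one then contracts to $[8,1]$, via $[9,k,1,2^{k-2},3]$ if $k\geq2$. The last one contracts to $[8,0]$ if $k=1$, and to $[9,k,1,2^{k-1}]$ if $k\geq2$. In both cases this is $\sigma$ followed by a fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The singularities are rational by Lemma \ref{genus}. By (R3) there are two cases.

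\textbf{Case 1: $T$ is a Wahl chain or a star with three legs.} Put $\mathcal S=T_X(-\log C)$. The restriction of $\Omega^1_X(\log C)\otimes K_X$ to a general fiber is an extension of $\O(-3)$ by $\O(-2)$. So $H^2(X,\mathcal S)=0$ by Serre duality. By (F3) and (R5) the singularities of $W$ are taut, so $R^1\phi_*\mathcal S=0$ \cite{Lau}. The Leray spectral sequence gives $H^2(W,T_W)=0$. Hence the $\Q$-Gorenstein smoothings in (R5) are induced by a smoothing of $W$ \cite[Prop.~6.4]{Wahl81}. Its general fiber has $-K$ ample and $K^2=9$, so it is $\P^2$. By \cite[Thm.~1.1]{CU} and \cite{BPSS}, the graph is in (1) or (2).

\textbf{Case 2: $T$ satisfies \eqref{sum}.} We use Lemma \ref{position}. The sequence of Lemma \ref{elliptic} starts with an edge blow-up next to a leaf $u_1$ of weight $9-3\eps$, for some $\eps\in\{1,2\}$. So its first vertex blow-up creates a second node. Let $n_1,\ldots,n_r$ be the nodes other than $n_0$, in order of creation, followed by $v$ if $v$ is adjacent to $\sigma$. Put $k_i=\kappa(n_i)\geq1$. Let $S_i$ be the chain between $n_{i-1}$ and $n_i$. Let $Q_i$ be the chain that lies beyond $n_i$ when $n_i$ is created, and put $p_i=\det Q_i$ and $q_i=\det S_i$. We will show that $T=T_\eps(k_1,\ldots,k_r)$.

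We begin at the end of the tree. Let $d=w(\sigma)$. Recall that $P^2=8$, that $P\cdot v=1$, and that $P$ is orthogonal to $\sigma$ and to the other components of the reducible fiber. If $v$ is adjacent to $\sigma$, these products give $P=\sigma+dF$, so $d=8$. Then $k_r=1$ and $Q_r=[8]$.

Otherwise $v$ is the other component of multiplicity $1$. Then $P=\sigma+dF-E_1$, where $E_1$ is the total transform of the first exceptional curve over $\F_d$, and so $d=9$. By (F1), $v$ is a leaf. Hence only vertex blow-ups occur after $n_r$, and there are $k_r-1\geq1$ of them because $\kappa(v)=1$. They form the branch $[2^{k_r-1}]$, whose dual chain is $[k_r]$. So $Q_r=[k_r,9]$ by (F1). In both cases $w(n_r)=2$.

Now suppose that $i\geq2$, and that $w(n_i)$ and $Q_i$ are known. In the elliptic fiber, $n_i$ is obtained from $n_{i-1}$ by the segment $(p_i,q_i)$, so
$$k_i=p_ik_{i-1}-q_i.$$
This determines $q_i$, and so $S_i$ and $w(n_{i-1})=1+\lceil p_i/q_i\rceil$ by Remark \ref{segments}. In the fiber of the ruling, $n_{i-1}$ is obtained from $n_i$ by the segment $(p_{i-1},q_i)$, by (F2). Before this segment, the weight of $n_i$ is $0$ if $n_i=v$, and $1$ otherwise. So $w(n_i)$ determines $\lceil p_{i-1}/q_i\rceil$, while $S_i$ determines $p_{i-1}\bmod q_i$. Together they determine $p_{i-1}$ and $Q_{i-1}$.

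Finally, $n_1$ is the ray $(k_1,q_1)$ in the cone spanned by $n_0=(1,0)$ and $u_1=(0,1)$, and $p_1=(9-3\eps)k_1+q_1$. This determines $S_1$. Thus $T$ is determined by $\eps$ and the $k_i$. By Lemma \ref{models}, the same recursion holds for $T_\eps(k_1,\ldots,k_r)$, with the same initial data, so the two trees are equal. As $T$ has two nodes, $(k_1,\ldots,k_r)\neq(1)$.

Conversely, a surface in (1) or (2) is the central fiber of a projective degeneration of $\P^2$. Its Milnor fibers are disjoint convex domains for the induced K\"ahler form on a nearby fiber. By Moser's theorem this form is isotopic to a multiple of $\omega_{FS}$.
\end{proof}

\begin{remark}\label{surfaces}
By Lemma \ref{models}, every $T_\eps(k_1,\ldots,k_r)$ lies on a blow-up $X$ of $\F_8$ or $\F_9$, and its vertices together with $\Gamma$ form a basis of $\operatorname{Pic}X$. Let $W$ be its contraction. The computations with $P$ above give $-K_W\cdot\Gamma=3/m(v)$ and $K_W^2=P^2+1=9$. So $K_X+Z$ is not effective for any cycle $Z$ on the tree. Hence the singularity is rational, $W$ is projective, and $-K_W$ is ample. Since $\Gamma^2=1/m(v)^2$ on $W$, the homology of the link is cyclic of order $m(v)^2$. We have $m(n_1)=\eps p_1$ and $m(n_i)=p_i\,m(n_{i-1})$ for $i\geq2$, so $m(v)=\eps\prod(9k_i-1)$.
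\end{remark}

\section{New examples} \label{s3}

\begin{lemma}\label{embed}
The tree $T_\eps(k_1,\ldots,k_r)$ is the graph of a symplectic degeneration of $\P^2$ if and only if its link has a \QHD{} filling.
\end{lemma}

\begin{proof}
One direction is Lemma \ref{qhd}. For the other we follow \cite[Thm.~5.1]{CU}. Embed the surface $W$ of Remark \ref{surfaces} in a projective space. Replace a small convex neighborhood of its singular point by a rescaled copy of the filling, extended by a piece of the symplectization. We obtain a closed symplectic manifold with $b_2=1$ and $K\cdot[\omega]<0$. By theorems of Liu, Ohta--Ono and Taubes, it is $\P^2$ with a multiple of $\omega_{FS}$; see \cite{McS}.
\end{proof}

We construct fillings with the symplectic version of the theory of de Jong and van Straten \cite{dJvS}, due to Plamenevskaya and Starkston \cite{PS}; see also \cite[Sect.~2]{BPS}. Suppose that a graph contracts to a smooth point after we attach some $(-1)$-leaves. Disks transversal to these $(-1)$-curves descend to the branches of a plane curve germ. The \emph{decoration} of a branch is the sum of its multiplicities at all the points blown up. Consider an arrangement of immersed disks in a bidisk, one for each branch, such that:
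\begin{itemize}
\item the coordinate $x$ is a simple branched covering on each disk, and the boundary braid is isotopic to that of the germ;
\item the singular points are modeled on complex lines through a point, and the singular and branch points have distinct values of $x$;
\item the multiplicities of each disk at the singular points add up to its decoration.
\end{itemize}
Blow up the singular points and remove neighborhoods of the disks. The theorem of \cite{PS} says that the result is a Stein filling of the link. It has $b_1=0$, and $b_2$ is the number of singular points minus the number of disks.

We first build one or two singular disks from a braid factorization, and then take parallel copies. Let $a,b,c$ be the standard generators of the braid group on four strands, and let $\sim$ denote conjugacy. Put $\alpha=bacb$, which exchanges two pairs of strands, and $\delta=ba^2b$. We have $\alpha a=c\alpha$, $\alpha c=a\alpha$ and $\delta a=a\delta$. The half twist is $\theta=\alpha ac$, and $\theta^2=c\delta c\cdot\delta a^2$. Hence $\alpha^2=c^{-1}\delta c\delta$, and
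\begin{equation}\label{braid}
\alpha^3a^m=\big(a^{-1}\alpha\delta a^{m-2j}c\big)\cdot\delta a^{2j},\qquad a^{-1}\alpha\delta a^{m-2j}c\ \sim\ \alpha\delta a^{m-2j}.
\end{equation}
The factor $\delta a^{2j}$ is the braid of the singular point $(y-x)(y^2-x^{2j})=0$. As usual, a factorization into conjugates of such local braids defines a surface in the bidisk with these local models. A conjugate of a generator gives a simple branch point.

\begin{remark}\label{copies}
Parallel copies of an immersed disk will be given by equations near its singular points. The equations depend on a small $s>0$. Near the boundary of each chart, the $i$-th copy is the displacement by $is\nu$ of a small perturbation of the disk, where $\nu$ is a normal field without zeros. Near the remaining branch points we take $\nu=\partial_x$. No condition is imposed on the outer boundary, so $\nu$ extends without zeros to the rest of the disk. For small $s$ this defines the copies globally, and they are disjoint outside the charts. Their boundary consists of parallel copies of the original braid. The framing, and so the braid, is determined by the intersection number of two copies.
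\end{remark}

\begin{proof}[Proof of Theorem \ref{examples}]
By Lemma \ref{embed}, it is enough to give arrangements with as many singular points as disks. Put $g_j(x)=\prod_{i=1}^j(x-is)$.

\textbf{The tree $T_1(2)$:} Attach eight $(-1)$-leaves to the vertex of weight $9$. The graph then contracts to a smooth point. Each branch has multiplicities $(4,2,2,2,2,1,1,1,1,1)$, so its decoration is $17$, and two branches have intersection number $36$. We can take the branches to be
$$x=\tau^4,\qquad y=\tau^6+\tau^{11}+i\,\tau^{13},\qquad i=1,\ldots,8.$$
The braid of the germ consists of eight parallel copies of $\alpha^3a^{11}$.

Apply \eqref{braid} with $m=11$ and $j=8$. The braid relation gives $bab\,\delta=a^2ba^3b$, and so
$$\alpha\delta a^{-5}=(ba)c(ba)^{-1}\cdot a^2ba^{-2}\cdot a^5ba^{-5}.$$
(The existence of the last two factors is a case of Orevkov's criterion for $3$-braids \cite{Ore}.) Thus $\alpha^3a^{11}$ bounds a surface of degree $4$ with three simple branch points and one singular point $(y-x)(y^2-x^{16})=0$. Its normalization has Euler characteristic $1$ and connected boundary, so it is a disk.

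Define copies $A_1,\ldots,A_8$ near the singular point by the three branches
$$A_i\colon\qquad y=x-is,\qquad y=(\pm1+is)\,g_8(x).$$
In a small chart, their union is singular exactly at the eight points $(is,0)$, and all branches are transversal there. The disk $A_i$ has multiplicity $3$ at $(is,0)$ and $2$ at the other seven points, like the sextics contracted by a Bertini involution. The multiplicities add up to $17$, and $A_i\cdot A_j=6+6+6\cdot4=36$. By Remark \ref{copies}, the boundary braid is that of the germ. There are $8$ disks and $8$ points.

\textbf{The tree $T_2(1,1)$:} Attach three $(-1)$-leaves to the vertex of weight $6$, and seven to each vertex of weight $8$. The graph then contracts to a smooth point. The germ consists of three general lines, with decoration $2$, and two groups of seven cusps
$$(x,y)=(\tau^2,\ \tau^3+i\,\tau^9),\qquad (x,y)=(\tau^2,\ \tau^3+\tau^8+i\,\tau^{16}),\qquad i=1,\ldots,7,$$
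with decorations $11$ and $18$. The intersection numbers are $12$ within the first group, $19$ within the second, and $11$ between the groups. The braid of a pair of cusps from different groups is $\alpha^3a^{16}$.

Apply \eqref{braid} with $m=16$ and $j=7$. We have $\alpha\delta a^2=(\alpha a^2b^2)\cdot b^{-1}a^2b$. Since $\theta$ commutes with $b$,
$$\alpha a^2b^2=a^{-1}\theta ab^2\ \sim\ \theta ab^2a^{-1}=\theta b^{-1}a^2b\ \sim\ \theta a^2\ \sim\ \alpha a^4.$$
The last braid is that of $(x-y^2)(x-y^2-y^3)=0$ at the origin. So $\alpha^3a^{16}$ bounds a surface with one point $O$ of this type, one point $R$ of type $(y-x)(y^2-x^{14})=0$, and one node $R'$. Its only branch points are at $O$. Hence it consists of two disks of degree $2$, with intersection number $11$.

Each disk bounds a trefoil, so its self-intersections add up to one node. The two tangent branches at $R$ therefore lie on different disks. Let $A$ be the disk containing the third branch, and let $A'$ be the other. We may assume that $y=x^7$ belongs to $A$. The points $O$ and $R$ contribute $3+8$ to $A\cdot A'$, so $R'$ is a node of $A'$.

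Put $q(y)=(y-s)(y-2s)(y-3s)$. In coordinates centered at each of the three points, define the copies $A_i$ and $A_i'$, for $i=1,\ldots,7$, by the following branches:
$$\begin{array}{c|l|l}
 & A_i & A_i'\\ \hline
O & x=y^2+is\,q(y) & x=y^2+(1+is)\,q(y)\\
R & y=x-is,\quad y=(1+is)\,g_7(x) & y=(-1+is)\,g_7(x)\\
R' & & y=x-is,\quad y=is\,g_7(x)
\end{array}$$
This gives $3+7+7$ transversal multiple points. The multiplicities of $A_i$ add up to $3+8=11$, and those of $A_i'$ to $3+7+8=18$. For $i\neq j$ we have $A_i\cdot A_j=3+9=12$ and $A_i'\cdot A_j'=3+7+9=19$. By Remark \ref{copies}, the boundary braid is that of the fourteen cusps.

Center the bidisk at $O$. Add the three lines joining pairs of the points $(s^2,s)$, $(4s^2,2s)$ and $(9s^2,3s)$. As $s\to0$ they tend to the line $x=0$, which meets $A$ and $A'$ only at $O$, with multiplicity $2$. So each line meets each of the fourteen disks only at its two given points, and transversally. Enlarge the bidisk in the $y$ direction until the lines are graphs over the $x$-disk. On the boundary they are close to $y=x/3s$, $y=x/4s$ and $y=x/5s$. Thus they turn once around each other and around all the other strands, as the lines of the germ do. There are $17$ disks and $17$ points.
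\end{proof}

\end{document}
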